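# Long $n$-zero-free sequences below length $3n/2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Savchev and Chen characterized the sequences of length $n-1+k$ in $\mathbb Z_n$ without an $n$-term zero sum when $k>n/2$. We give a characterization for all $k\ge C\sqrt{n\log n}$. Apart from $O(n/k)$ terms, such a sequence lifts to a group $\mathbb Z\times\mathbb Z_\theta$ in which its $n$-term sums form at most $(1+\varepsilon)n/k$ arithmetic progressions. The absence of zero sums thus reduces to conditions on the ends of these progressions. The bound $(1+\varepsilon)n/k$ is asymptotically best possible. For $k\ge\eta n$, boundedly many progressions suffice with no exceptional terms, and for $k\ge(1/3+\eta)n$ and large $n$, two do.

## 1. Introduction

By the theorem of Erdős, Ginzburg and Ziv [1], any $2n-1$ elements of $\mathbb Z_n$ include $n$ with sum zero. We describe the shorter sequences for which this fails, down to lengths slightly above $n+\sqrt n$.

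A sequence is *zero-free* if no nonempty subsequence has sum zero. A sequence in $\mathbb Z_n$ is *$n$-zero-free* if no $n$-term subsequence has sum zero. We write $|\alpha|$ and $\sigma(\alpha)$ for the length and the sum of $\alpha$. The set of subsequence sums, including the empty sum, is $\Sigma(\alpha)$, and the set of $j$-term sums is $\Sigma_j(\alpha)$.

Savchev and Chen [7] characterized the $n$-zero-free sequences of length $n-1+k$ for $k>n/2$. For smaller $k$, Gao, Li, Yuan and Zhuang [2] gave a general description when $k\ge n/p+p-1$, where $p$ is the least prime divisor of $n$. For prime $n$, Nguyen and Vu [5] found a necessary condition that holds after deleting $O(n^{12/13}\log^2n)$ terms. The companion problem for zero-free and minimal zero-sum sequences has been treated down to lengths near $n/3$ for odd $n$ [2], and near $n/4$ for unsplittable sequences [10]. Lev [4] showed that the sums of a long zero-free sequence form few progressions when they are few in number.

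Our characterization is a necessary and sufficient condition, valid for every modulus. A *model* is a homomorphism $\pi:\Gamma\to\mathbb Z_n$, where $\Gamma=\mathbb Z\times\mathbb Z_\theta$, that is injective on $\mathbb Z_\theta$. Preimages under $\pi$ are called *lifts*. Let $e\in\Gamma$ have infinite order. The cosets of $\langle e\rangle$ are called *classes*, and their number is the *index* of $e$. The *hull* of a finite set $X\subseteq\Gamma$ is
$$[X]=\{x+ie:\ x,\,x+je\in X,\ 0\le i\le j\}.$$
It consists of at most one progression in each class. We call $X$ *convex* if $X=[X]$.

A sequence in $\mathbb Z_n$ is *$(q,r)$-separable* if one of its translates equals $\pi(\alpha)\cup\beta$, where $\pi$ is a model, $|\beta|\le r$, and for some $e$ of index at most $q$,
$$0\notin\sigma(\varphi)+\pi\big([\Sigma_{n-|\varphi|}(\alpha)]\big)\quad\text{for every subsequence }\varphi\text{ of }\beta.\tag{1}$$
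The terms of $\beta$ are *exceptional*. Such a sequence is clearly $n$-zero-free. Condition (1) depends only on the ends of the progressions in the hulls. These are obtained from the smallest or the largest terms of $\alpha$ by fewer than $q$ exchanges. The sequences of Savchev and Chen are $(1,0)$-separable.

The main result, Theorem 9, is the following.

> *For each $\varepsilon>0$ there is a constant $C$ such that, for $C\sqrt{n\log n}\le k<n$, a sequence of length $n-1+k$ in $\mathbb Z_n$ is $n$-zero-free if and only if it is $\big((1+\varepsilon)n/k,\ Cn/k\big)$-separable.*

The factor $1+\varepsilon$ cannot be replaced by a constant less than $1$. For lengths at least $(4/3+\eta)n$ and large $n$, the condition becomes $(2,0)$-separability. If $n$ is odd, this says that after an invertible affine map the terms have integer representatives with the following property: no even multiple of $n$ lies between two even $n$-term sums, and no odd multiple between two odd ones, endpoints included.

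The natural end of the range is $k\asymp\sqrt n$, where $n/k$ becomes comparable to $k$. Our lifting theorem (Theorem 7) reaches it. We have not been able to remove the factor $\sqrt{\log n}$ from the exact characterization.

Section 2 contains preliminaries and Section 3 the lifting theorem. The main result and its sharpness are proved in Section 4, and Section 5 removes the exceptional terms when $k\ge\eta n$. The initial reduction through Gao's theorem follows [7]. The plan of first producing a long progression and then using it to constrain the other terms is due to Szemerédi and Vu [9] and Nguyen and Vu [5]. The exchange argument for the ends of a hull is familiar from Gomory's work [3].

## 2. Preliminaries

We use the theorem of Savchev and Chen in the following form.

**Theorem 1** ([7]). *A sequence of length greater than $3n/2-1$ in $\mathbb Z_n$ is $n$-zero-free if and only if an invertible affine map takes it to the residues of integers $x_i$ with $\sum_{x_i>0}x_i<n$ and $\sum_{x_i\le0}(1-x_i)<n$.*

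These inequalities put every $n$-term sum strictly between $0$ and $n$, so the sequence is $(1,0)$-separable. Three further known facts are needed.

**Proposition 2.** *Let $G$ be an abelian group of order $n$.*

a) (Gao; see [7, Proposition 2].) *If $0$ has maximum multiplicity in a sequence in $G$, then each sum of at least $n$ terms is a sum of exactly $n$ terms.*

b) (Olson [6].) *A zero-free sequence in $G$ has at most $3\sqrt n$ distinct terms.*

c) (Scherk [8].) *If $0\in A\cap B$ and $0+0$ is the only representation of $0$ in $A+B$, then $|A+B|\ge|A|+|B|-1$.*

We also use freely that any $q$ terms in a group of order $q$ contain a nonempty zero sum.

**Lemma 3.** *Let $F$ be an abelian group of order $q$.*

a) *A sequence in $F$ with at least $j+q$ terms, $q$ of them equal to $0$, has a zero-sum subsequence of length $j$.*

b) *Let $u_1,\dots,u_p\in F$, and let $\rho$ have at least $q$ terms, with all multiplicities at most $p$. Then there are a nonempty $I\subseteq\{1,\dots,p\}$ and a subsequence $(v_i)_{i\in I}$ of $\rho$ with $\sum_{i\in I}(v_i-u_i)=0$.*

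*Proof.* a) Reserve $q$ zeros. From the other terms extract zero sums of length at most $q$ until their total length lies in $(j-q,j]$. Complete with zeros.

b) Split $\rho$ into $p$ sets $V_i$, each without repetitions, and put $A_i=\{0\}\cup(V_i-u_i)$. If the claim fails, then $|A_i|=|V_i|+1$ and $0$ has only the trivial representation in $\sum A_i$. Proposition 2 c) then gives $|\sum A_i|\ge1+|\rho|>q$, which is impossible. ∎

**Lemma 4.** *Let $\rho$ be a sequence in an abelian group $F$, and let $Q\ge1$. There is a subgroup $H$ of index at most $Q$, containing all but fewer than $Q$ terms, with the following property. If $L\le H$ and $[F:L]\le Q$, then every element of $H$ is congruent modulo $L$ to a sum of fewer than $[H:L]$ terms of $\rho$ that lie in $H$.*

*Proof.* Among the subgroups of index at most $Q$, choose $H$ to maximize $|\rho\cap H|+[F:H]$. Comparison with $F$ shows that fewer than $Q$ terms lie outside $H$.

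Let $L'$ be the stabilizer of $\Sigma(\rho\cap H)+L$, and suppose $L'\ne H$. By maximality, at least $[F:L']-[F:H]\ge[H:L']-1$ terms of $\rho\cap H$ lie outside $L'$. Modulo $L'$, the set of sums of any subsequence of $\rho\cap H$ has trivial stabilizer. So adjoining each of these terms enlarges the set of sums, which therefore becomes all of $H/L'$. This is a contradiction. Hence the sums cover $H/L$, and removing zero sums modulo $L$ shortens each representation as required. ∎

**Lemma 5.** *Let $\rho$ consist of $M$ nonzero terms in an abelian group of order at most $M^2/10^4$. If $\Sigma(\rho)$ contains no coset of a nontrivial subgroup, then it contains a progression with at least $M/16$ distinct elements.*

*Proof.* For $s\ne0$, a set $A\subseteq\Sigma(\rho)$ splits into $|(A+s)\setminus A|$ maximal progressions with difference $s$, which we call *$s$-runs*. So if no progression in $A$ has more than $p$ elements, then
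$$|A\cup(A+s)|\ge(1+1/p)|A|.\tag{2}$$
Let $f(j)$ be the largest number of sums of a $j$-term subsequence. Then $f(j)\ge j+1$. Let $j_0$ be least such that $f(j)\le j^2/100$ for all $j_0\le j\le M$. We have $100<j_0\le\lceil M/10\rceil$.

Call an integer $\ell\ge j_0/4$ *good* if the sums of some subsequence of length at most $8\ell$ contain a progression with $\ell$ distinct elements. Adjoin $j_0$ terms to a subsequence attaining $f(j_0-1)$, and let $p$ be the length of the longest progression among the resulting sums. Since $f(2j_0-1)<5f(j_0-1)$, inequality (2) gives $1+j_0/p<5$. Thus $\lceil j_0/4\rceil$ is good.

It now suffices to show that if $\ell$ is good and $16\ell\le M$, then $2\ell$ is good. Start with the progression $A$ of length $\ell$, and let $g$ be its difference. While some unused term $s$ is such that a $g$-run of $A+s$ misses $A$, replace $A$ by $A\cup(A+s)$. Every $g$-run has at least $\ell$ elements, so each step adds at least $\ell$ elements. As $f(9\ell)<\ell^2$, the process stops after fewer than $\ell$ steps.

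Let $B=A+\Sigma(\rho')$, where $\rho'$ consists of $2\ell$ unused terms. For each term $s$ of $\rho'$, every $g$-run of $A+s$ meets $A$. By induction on the terms of $\rho'$, every $g$-run of $B$ contains a $g$-run of $A$. So $B$ has at most $|A|/\ell$ of them. If $2\ell$ were not good, (2) would give $|B|\ge2|A|$, and some run of $B$ would have at least $2\ell$ elements. At most $11\ell$ terms have been used, so this is a contradiction. ∎

A *group of rank one* is a group $\Gamma=\mathbb Z\times T$ with $T$ finite abelian. We write $\theta=|T|$ and define the *height* by $h(x,y)=\theta x$. An element $z$ of infinite order satisfies $[\Gamma:\langle z\rangle]=|h(z)|$. An interval of length $\lambda$ contains the heights of at most $\lambda+\theta$ elements. The *weight* of a sequence in $\Gamma$ is the sum of the absolute values of its heights. For a model $\pi$, the kernel is infinite cyclic, and its generator $z$ satisfies
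$$|h(z)|=|\pi(\Gamma)|\le n.\tag{3}$$

## 3. Lifting to a group of rank one

We first show that a sequence whose short sums avoid a long progression can be lifted with small weight.

**Lemma 6.** *Let $G$ be a finite abelian group, and let $B\subseteq\langle g\rangle$ be a progression with difference $g$ and $\ell\ge8$ distinct elements. Put $Q=|G|/\ell$ and let $P\ge20Q$. Suppose that no subsequence of $\delta$ with at most $P$ terms, the empty one included, has its sum in $B$.*

*Then there are a group $\Gamma$ of rank one with $\theta\le Q$, a homomorphism $\Gamma\to G$, and lifts of all but at most $12Q$ terms of $\delta$, such that any $P/4$ or fewer of these lifts have weight at most $2|G|$.*

*Proof.* Put $u=\lfloor\ell/4\rfloor$ and $X^+=X+\{-u,\dots,u\}g$ for $X\subseteq G$. For a subsequence $E$ of $\delta$, let $Y_E=G\setminus(B-\Sigma(E))$. Starting with $E$ empty, adjoin a term whenever this decreases $|Y_E^+|$ by at least $u$. At the end $|E|\le|G|/u\le8Q$.

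Write $Y=Y_E$. Every sum of at most $P-|E|$ terms outside $E$ lies in $Y$, and the complement of $Y$ is a union of translates of $B$. An *arc* of $Y$ is a maximal progression in $Y$ with difference $g$, lying in a coset of $\langle g\rangle$ not wholly contained in $Y$. Each arc is preceded and followed by $\ell$ elements outside $Y$. Hence there are at most $Q$ arcs, and the sets $J^+$ for distinct arcs $J$ are disjoint. Also, $0$ lies in an arc.

Fix a term $s$ outside $E$ and put $W=Y\cap(Y-s)$. By the stopping rule, $|Y^+\setminus W^+|<u$. No translate of $B$ lies in $Y\setminus W$, since its middle $\ell-2u\ge u$ elements would lie in $Y^+\setminus W^+$. So each coset of $\langle g\rangle$ contained in $Y$ is contained in $W$, and $J\cap W$ is a progression for each arc $J$. This progression is nonempty, as otherwise all of $J^+$ would be lost. It is obtained by removing fewer than $u$ elements from the ends of $J$. The same statements hold with $Y-s$ in place of $Y$.

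Consequently there is a permutation $J\mapsto J'$ of the arcs of $Y$ with $J\cap W=J\cap(J'-s)=(J'-s)\cap W$. The first elements $y,y'$ of $J,J'$ satisfy
$$y+s=y'+ig,\qquad|i|<u.$$

Let $\Omega$ be the set of pairs $(y,j)$, where $y$ is the first element of an arc and $j\in\mathbb Z$. Put $p(y,j)=y+jg$, and define permutations of $\Omega$ by
$$e(y,j)=(y,j+1),\qquad\tilde s(y,j)=(y',j+i).$$
They increase $p$ by $g$ and by $s$, respectively.

These permutations commute. Indeed, $\tilde s_1\tilde s_2$ and $\tilde s_2\tilde s_1$ send $(y,0)$ to points with the same value of $p$ whose second coordinates differ by less than $4u\le\ell$. Since each arc is preceded by $\ell$ elements outside $Y$, the two points coincide.

Call $(y,j)$ *inner* if $0\le j<|J|$, where $J$ is the arc starting at $y$. If $x$ is inner and $p(x)+s\in Y$, then $p(x)\in J\cap(J'-s)$, and so $\tilde sx$ is inner.

Let $x_0$ be the inner point with $p(x_0)=0$, and let $\Gamma^*$ be the group induced by our permutations on the orbit of $x_0$. It is abelian and transitive, so it can be identified with this orbit. Then $p$ becomes a homomorphism $\Gamma^*\to G$, and $\tilde s$ is a lift of $s$. The cosets of $\langle e\rangle$ correspond to distinct arcs, so $\Gamma^*$ has rank one. By induction, every sum of at most $P-|E|$ lifts is inner.

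Apply Lemma 4 in $\Gamma^*/\langle e\rangle$. After discarding fewer than $Q$ terms, the lifts lie in a subgroup $\Gamma\ni e$ and their sums cover $\Gamma/\langle e\rangle$. Put $q=[\Gamma:\langle e\rangle]$. Then $\theta\le q\le Q$, and we may assume $h(e)=q$.

One of the $q$ corresponding arcs has at most $|G|/q$ elements. Choose fewer than $q$ lifts whose sum lies in the coset of that arc, and set them aside. Suppose that at most $P/4+Q$ other lifts have sum $ie$. Adding them moves one inner point of this arc to another. Hence $|i|<|G|/q$, and their sum has absolute height less than $|G|$.

Finally, discard the $q$ lifts of greatest positive height, or all lifts of positive height if there are fewer. Do the same for negative heights. Take at most $P/4$ remaining lifts of one sign and adjoin the $q$ discarded ones of that sign. Removing fewer than $q$ terms leaves a sum in $\langle e\rangle$, and the weight is then at least what it was originally. So the original weight is less than $|G|$. At most $12Q$ terms have been discarded in all. ∎

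**Theorem 7.** *There is an absolute constant $C_0$ with the following property. Let $k\ge C_0\sqrt n$, and let $\gamma$ be an $n$-zero-free sequence of length $n-1+k$. Then a translate of $\gamma$ equals $\pi(\alpha)\cup\beta$ for a model $\pi$, where $|\beta|\le C_0n/k$, $\theta\le C_0n/k$, and any $k$ terms of $\alpha$ have weight at most $C_0n$.*

*Proof.* Translate so that $0$ has maximum multiplicity, and put $t=\sigma(\gamma)$. Let $\tau$ be a shortest subsequence with sum $t$, and put $\kappa=|\tau|$. Then $\tau$ is zero-free. Its complement has sum zero, so $\kappa\ge k$ by Proposition 2 a).

Put $Q=10^5n/\kappa$ and $N=\kappa/100$. We take $C_0$ large, so that in particular $Q\le\kappa/10^4$. Implied constants are independent of $C_0$.

Split $\tau=\tau'\cup\tau''$, where $\tau'$ receives half of the copies of each value, rounded down. Assign to the terms of $\tau'$ distinct *twins* of the same value in $\tau''$. Apply Lemma 4 to $\tau''$ and $Q$, obtaining a subgroup $H$. Fewer than $2Q$ terms of $\tau$ lie outside $H$, and $|\tau'\cap H|\ge\kappa/3$ by Proposition 2 b). Using the terms of $\tau$ outside $H$ and the covering property of Lemma 4, we get:

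(∗) If $x\in H$, $L\le H$ and $[\mathbb Z_n:L]\le Q$, then $t-x-\sigma(\omega_2)\in L$ for a subsequence $\omega_2$ of $\tau$ that is disjoint from $\tau'\cap H$ and has fewer than $3Q$ terms.

Let $K$ be a subgroup of largest order such that $\Sigma(\omega_1)$ contains a coset of $K$ for some subsequence $\omega_1$ of $\tau'\cap H$ with
$$|\omega_1|\le N\big(1-|K|^{-1/4}\big).$$
If $K$ had index at most $Q$, then (∗) would express $t$ as a sum of fewer than $\kappa$ terms. Thus $|K|<n/Q\le N$. As $\tau$ is zero-free, fewer than $N$ of its terms lie in $K$. So the terms of $\tau'\cap H$ that are neither in $\omega_1$ nor in $K$ form a sequence $\tau^*$ of length at least $\kappa/4$.

Put $G=\mathbb Z_n/K$ and $M=\lfloor N|K|^{-1/4}/7\rfloor$. Then $M\ge\kappa|K|^{-1/4}/1400$, and $|G|\le M^2/10^4$ if $C_0$ is large. Since $1/7<1-2^{-1/4}$, the maximality of $K$ gives:

(∗∗) The sums of any $M$ terms of $\tau^*$ contain, modulo $K$, no coset of a nontrivial subgroup of $G$.

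Fix $M$ such terms, forming a sequence $\rho$. By Lemma 5, their sums in $G$ contain a progression with $\ell\ge M/16$ distinct elements and difference $g+K$, where $g\in H$. We have $|G|/\ell\le Q$, so $L=\langle g\rangle+K$ has index at most $Q$.

Choose $\omega_2$ by (∗), with $x$ a sum of $\omega_1\cup\rho$ in the resulting progression of $K$-cosets. Put $\omega=\omega_1\cup\rho\cup\omega_2$, so that $|\omega|<\kappa/2$. Then $t-\Sigma(\omega)$ contains the full preimage of a progression $B\subseteq\langle g+K\rangle$ with $\ell$ elements and difference $g+K$. By the minimality of $\kappa$, no sum of at most $\kappa/2$ terms outside $\omega$ lies in $B$ modulo $K$.

Lemma 6, with $P=\kappa/2$, now lifts the images in $G$ of all but $12Q$ terms outside $\omega$ to a group $\Gamma_0$ of rank one. Give each term of $\omega_1\cup\rho$ the lift of its twin, if the twin has one. At most $30Q$ terms remain without a lift. Each lift is used at most twice, so any $\kappa$ lifts have weight $O(|G|)$.

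The terms of $\tau^*$ whose lifts have height zero lie, modulo $K$, in a subgroup of order at most $|G|/\ell<M$. By (∗∗), any $M$ terms of $\tau^*$ have more than $M$ distinct sums in $G$. So there are fewer than $M$ terms of height zero in $\tau^*$, and at least $\kappa/5$ lifts have nonzero height.

Let $\Gamma$ be the group of pairs in $\mathbb Z_n\times\Gamma_0$ whose components have the same image in $G$. Let $\pi$ be the first projection, and lift $s$ to $(s,\tilde s)$. Heights are multiplied by $|K|$, so any $\kappa$ lifts have weight $O(n)$. Nonzero heights are at least $\theta$ in absolute value, whence $\theta=O(n/\kappa)$. Factoring out the torsion elements of $\ker\pi$ preserves these bounds and produces a model. Since $\kappa\ge k$, the theorem follows. ∎

## 4. The main result

Theorem 7 bounds the terms but does not say which sums occur. The next proposition does.

**Proposition 8.** *For $0<\varepsilon\le1/100$ there is a constant $C$ with the following property. Let $C\sqrt{n\log n}\le k\le n/2$ and $m=n/k$, and let $\gamma$ be $n$-zero-free of length $n-1+k$. Then a translate of $\gamma$ equals $\pi(\alpha)\cup\beta$ for a model $\pi$, with $r=|\beta|\le Cm$, and there is an element $e$ of index $q<m/(1-4\varepsilon)$ such that:*

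a) *$\Sigma_j(\alpha)$ is convex for $n-r\le j\le n$;*

b) *each of these sets contains all elements with height in a fixed closed interval $\mathcal I$ of length at least $(1-4\varepsilon)qk-Cm^2$.*

*Proof.* Implied constants, and the constant $c>0$, depend on $\varepsilon$ but not on $C$. Note that $m\log n\le k/C^2$.

*Step 1: Normalization.* Start from Theorem 7. All but $\varepsilon k/4$ terms of $\alpha$ have absolute height $O(m)$, and only $O(m)$ elements have such heights. One of these elements therefore occurs at least $ck$ times. Translate it to $0$. Any $k$ terms still have weight $O(n)$, and all but $\varepsilon k/4$ terms have absolute height at most some $M=O(m)$.

Make exceptional the $O(m)$ terms of absolute height above $\varepsilon k/2$. Then apply Lemma 4 with $Q=2M$, make the terms outside the resulting subgroup exceptional, and replace $\Gamma$ by that subgroup. This divides all heights by its index; divide $M$ by the same number. We now have $r,\theta,M=O(m)$, and:

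1. all terms of $\alpha$ have $|h|\le\varepsilon k/2$, and all but $\varepsilon k/4$ have $|h|\le M$;
2. $0$ occurs at least $ck$ times in $\alpha$;
3. if $[\Gamma:L]\le2M$, every coset of $L$ contains a sum of fewer than $[\Gamma:L]$ terms of $\alpha$.

Put $N=|\alpha|=n-1+k-r$, and list the terms as $x_1,\dots,x_N$ by nondecreasing height. Let $y_i=x_{N+1-i}$ and $d_i=h(y_i)-h(x_i)$. The $d_i$ are nonincreasing. For $\varepsilon k/4<i\le k$, both $x_i$ and $y_i$ have $|h|\le M$. Put $i_1=\lceil(1-2\varepsilon)k\rceil$ and $i_2=\lfloor(1-\varepsilon)k\rfloor$.

*Step 2: We have $d_{i_2}>0$.* Otherwise some height is shared by at least $n/2+\varepsilon k$ terms, with fewer than $i_2$ terms above it and fewer than $i_2$ below it. Some element of this height occurs at least $n/(2\theta)\ge\theta$ times. For this step only, subtract it from all terms. Then all but $\varepsilon k/4$ terms have $|h|\le2M$.

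Remove a longest zero-sum subsequence in $\Gamma$, leaving a zero-free sequence $\rho$. It has fewer than $\theta$ terms of height zero. Let $\Lambda=O(m)$ be the number of elements with $|h|\le2M$. Then $\rho$ cannot have $\Lambda$ such terms of each sign. For if it did, choosing each successive sign to oppose the current partial sum would give $\Lambda+1$ distinct partial sums with $|h|\le2M$. Therefore
$$|\rho|\le(1-\varepsilon)k+\varepsilon k/4+O(m)\le N-n.$$
By Lemma 3 a), the terms of height zero outside $\rho$ contain a zero sum of length $N-n-|\rho|$. Deleting it and $\rho$ from $\alpha$ leaves $n$ terms with sum zero. This contradicts the assumption on $\gamma$.

*Step 3: The choice of $e$.* For a power of two $d\le2M$, let $D$ be the set of $i\in[i_1,i_2]$ with $d\le d_i<2d$. We can choose $d$ so that
$$|D|\ge4M+200\,d\log n,$$
because the sum of the right side over all $d$ is $O(m\log n)$, which is less than $\varepsilon k/2$.

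Let $X=(x_i)_{i\in D}$ and $Y=(y_i)_{i\in D}$. The heights in $X$ lie in an interval of length less than $d$, and so do those in $Y$. As $\theta<2d$, each of $X,Y$ has fewer than $3d$ distinct terms. A term of $Y$ minus a term of $X$ always has height in $[d,2d)$.

Group the multiplicities in $X$ dyadically. For some $\mu$, the terms with multiplicity in $[\mu,2\mu)$ form a subsequence $X_0$ of length at least $100d$. Necessarily $\mu>16$. Define $Y_0$ and $\mu'$ in the same way. Let $a$ be a term of least height in $X_0$ and $b$ a term of greatest height in $Y_0$. Put
$$e=b-a,\qquad q=h(e).$$
Then $d\le q<2d$, $q\le2M$, and $|X_0|,|Y_0|>50q$. Distinct values in $X$ lie in distinct classes, and the same holds for $Y$.

*Step 4: The ends of a class.* From now on subsequences are regarded as sets of positions. Fix $j$ with $i_2\le j\le N-i_2$; this includes all $j\in[n-r,n]$. Fix also a class that meets $\Sigma_j(\alpha)$.

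Let $R_0=\{x_1,\dots,x_j\}$, and let $R$ be a $j$-term subsequence whose sum is lowest in the class. Among these, minimize $|R\setminus R_0|$. Subject to that, minimize the number of copies of $a$ in $X_0\setminus R$ plus the number of copies of $b$ in $Y_0\cap R$.

We have $|R\setminus R_0|<q$. Otherwise, some of the exchanges leading from $R_0$ to $R$ would have total in $\langle e\rangle$, and undoing them would not raise the sum.

Next, $R$ misses at most $\mu/2$ of the copies of $a$ in $X_0$. Suppose it misses more. Then $\mu<2q$, so $R$ contains more than $45q$ terms of $X_0$ other than $a$. Keeping at most $p=\lfloor\mu/2\rfloor$ copies of each value leaves at least $q$ of them. By Lemma 3 b), some nonempty set of at most $p$ of these terms can be replaced by missing copies of $a$ without changing the class. This does not raise the sum or change $|R\setminus R_0|$, contrary to the choice of $R$. Likewise $R$ contains at most $\mu'/2$ of the copies of $b$ in $Y_0$, since otherwise some could be replaced by terms of $Y_0\setminus R$.

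Applying this to complements, with $N-j$ in place of $j$, gives a $j$-term subsequence $R'$ whose sum is highest in the class. It differs from $\{y_1,\dots,y_j\}$ by fewer than $q$ exchanges. It contains at most $\mu/2$ of the copies of $a$ in $X_0$ and misses at most $\mu'/2$ of the copies of $b$ in $Y_0$.

Put $U=R\setminus R'$ and $V=R'\setminus R$. After permuting equal terms in the choice of $R'$, we may assume that $U$ contains at least $\mu/2$ copies of $a$ from $X_0$, and $V$ at least $\mu'/2$ copies of $b$ from $Y_0$. Moreover, $U$ contains all but at most $2q$ of the $x_i$ with $i\le i_2$, and $V$ all but at most $2q$ of the $y_i$ with $i\le i_2$.

*Step 5: Filling the class.* A *block* of size $p\ge1$ and value $v$ is a pair of $p$-term subsequences $U_0\subseteq U$, $V_0\subseteq V$ with $\sigma(V_0)-\sigma(U_0)=ve$. Any $q$ terms of $U$ and $q$ terms of $V$ contain a block.

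We construct disjoint blocks of positive value, each value being at most $\ell+1$, where $\ell$ is the total value so far. The subset sums of the values then always fill $\{0,\dots,\ell\}$.

Begin with $\mu_0=\lceil\min(\mu,\mu')/2\rceil$ blocks $(a,b)$ of value $1$. Continue with blocks taken from $X$ and $Y$. Such a block of size $p$ has value in $(p/2,2p)$, so at most $2\ell$ terms have been used on each side.

Suppose that $\ell<2q$. We treat the case $\mu'\le\mu$; in the other case the two sides are interchanged. Put $p=\lfloor\mu_0/2\rfloor$, so that $\mu'/5\le p<q$. More than $44q$ terms of $Y_0\cap V$ are unused, and keeping at most $p$ copies of each value leaves at least $q$ of them. Apply Lemma 3 b) to these and to $p$ unused terms of $X\cap U$. It gives a block of value less than $2p\le\mu_0\le\ell$.

Once $\ell\ge2q$, any block of size at most $q$ from $X$ and $Y$ is admissible. We can thus continue until $\ell\ge(|D|-3q)/2\ge2M$.

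Next use the terms $x_i,y_i$ with $k/4<i\le k/2$. Their differences have heights in $[d,2M]$. So a block of size $p\le q$ has value in $(p/2,2M]$ and is admissible. We reach $\ell\ge k/10$.

The unused terms of $U$ and $V$ are equal in number, and their sums lie in the same class. They therefore split into blocks of size at most $q$. By property 1, these have absolute value at most $\varepsilon k\le\ell$. Exchanging them one at a time takes $\sigma(R)$ to $\sigma(R')-\ell e$ in steps of at most $\ell$ multiples of $e$. From each intermediate sum $s$, the blocks constructed earlier give all of $s,s+e,\dots,s+\ell e$. Hence every element of the class between $\sigma(R)$ and $\sigma(R')$ is a $j$-term sum. This proves a).

*Step 6: The index.* Let $n-r\le j\le n$. By property 3, each class contains a sum of fewer than $q$ terms. By property 2 and Lemma 3 a), this can be extended to a $j$-term sum in the same class.

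Let $A_j$ and $B_j$ be the least and greatest heights in $\Sigma_j(\alpha)$. Steps 4 and 5 show that $\Sigma_j(\alpha)$ contains every element with height in
$$[A_j+\varepsilon qk,\ B_j-\varepsilon qk].$$
Since $d_i\ge q$ for $i\le i_1$,
$$B_n-A_n=\sum_{i\le N-n}d_i\ge(1-2\varepsilon)qk.$$
The set $\Sigma_n(\alpha)$ avoids $\ker\pi$, so (3) gives $(1-4\varepsilon)qk<n$. Finally, $|A_j-A_n|$ and $|B_j-B_n|$ are at most $rM=O(m^2)$, which proves b). ∎

**Theorem 9.** *For each $\varepsilon>0$ there is a constant $C$ such that, for $C\sqrt{n\log n}\le k<n$, a sequence of length $n-1+k$ in $\mathbb Z_n$ is $n$-zero-free if and only if it is $\big((1+\varepsilon)n/k,\ Cn/k\big)$-separable.*

*Proof.* Condition (1) excludes $n$-term zero sums. For the converse, use Theorem 1 if $k>n/2$. Otherwise apply Proposition 8 with a sufficiently small value in place of $\varepsilon$. By part a), each hull in (1) consists of actual sums, so (1) holds. ∎

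The following examples show that the bound on the index is asymptotically sharp. For $w=2$ they also show that, when $k$ is slightly below $n/2$, allowing $o(\sqrt n)$ exceptional terms does not restore index $1$.

**Proposition 10.** *Let $w$ be a prime and $0<\eta<1$. There is $c>0$ such that, for every large prime $n$, some $n$-zero-free sequence of length $n-1+k$, where $k=\lfloor(1-\eta)n/w\rfloor$, is not $(w-1,c\sqrt n)$-separable.*

*Proof.* Put $x=1+w\lfloor\sqrt n\rfloor$. Choose an integer $s\not\equiv n\pmod w$ within $2$ of $\eta n/(4x)$, and an integer $t\equiv s-n\pmod w$ within $w$ of $x/2$. Let
$$\gamma=0^u\,w^v\,x^s,\qquad v=(n+t-sx)/w,\qquad u=n-1+k-v-s,$$
where exponents denote multiplicities. Both $u$ and $v$ exceed $k$ by a positive multiple of $n$, and $\sigma(\gamma)\equiv t\pmod n$. As integers, the $(k-1)$-term sums lie in $[0,n)$, and those below $x$ are divisible by $w$. None of them equals $t$, so $\gamma$ is $n$-zero-free.

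Suppose that (1) holds with index $q<w$ and $|\beta|\le c\sqrt n$, where $c$ is small. As $n$ is prime, $\Gamma=\mathbb Z$ and $\ker\pi=n\mathbb Z$. Two $n$-term sums of $\alpha$ that are congruent modulo $q$ differ by less than $qn$, since otherwise the hull would map onto $\mathbb Z_n$.

In particular, $\alpha$ has no $q$ disjoint pairs of unequal terms with equal images. For some of their positive differences would add up to a positive multiple of $qn$. Making further terms exceptional preserves (1). So, after moving fewer than $2q$ terms to $\beta$, we may assume that all copies of $0,w,x$ have lifts $z,\ z+\omega,\ z+\xi$, respectively.

Exchanging copies of $z$ for copies of $z+\omega$ or $z+\xi$, in multiples of $q$, gives $\omega=O(1)$ and $\xi=O(\sqrt n)$. The integer $w\xi-x\omega$ is a multiple of $n$ of size $O(\sqrt n)$, so it vanishes. Thus $\omega=\nu w$ with $\pi(\nu)=1$.

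Let $\varphi$ consist of the exceptional copies of $x$, and let $p$ be the number of exceptional copies of $w$. Put $j=|\alpha|-n+|\varphi|$ and $t'=t-pw$. The set $\Sigma_j(\alpha)$ contains $jz+\nu iw$ for $0\le i\le j$. We have $qw\le t'\le(j-q)w$, and $w$ is coprime to $q$. Hence the hull of this set contains $jz+\nu t'$. Passing to complements,
$$\sigma(\alpha)-jz-\nu t'\in[\Sigma_{n-|\varphi|}(\alpha)].$$
The image of this element plus $\sigma(\varphi)$ equals $t-pw-t'+n\pi(z)=0$, contrary to (1). ∎

## 5. Removing the exceptional terms

For $k\ge\eta n$, the numbers $q$ and $r$ in Proposition 8 are bounded. Let $\lambda$ be the length of $\mathcal I$. By (3), $|\pi(\Gamma)|>\lambda$.

Suppose that $\beta$ is lifted to a sequence $\tilde\beta$ in an extension of $\Gamma$ of finite index, and extend $h$ linearly to this extension. Then $\Sigma_n(\alpha\cup\tilde\beta)$ is the union of the convex sets
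$$S_\varphi=\sigma(\varphi)+\Sigma_{n-|\varphi|}(\alpha),\qquad\varphi\subseteq\tilde\beta.$$
Each $S_\varphi$ lies in one coset of $\Gamma$ and contains all elements of that coset with height in $h(\sigma(\varphi))+\mathcal I$. So the union is convex in a coset of $\Gamma$ if the subsequences $\varphi$ with sums in that coset are connected by steps that change the height by at most $\lambda-q$.

**Corollary 11.** *For each $\eta>0$ there is $q_0$ such that a sequence of length at least $(1+\eta)n$ in $\mathbb Z_n$ is $n$-zero-free if and only if it is $(q_0,0)$-separable.*

*Proof.* For bounded $n$, use the reduction map $\mathbb Z\to\mathbb Z_n$ and $e=n$. For $k>n/2$, use Theorem 1. Otherwise apply Proposition 8 with $\varepsilon=1/100$, so that $\lambda\ge k/2$. We may assume $r\ge1$.

Put $\delta=k/(8r)$. The map $\pi$ is injective on the elements with height in $[0,\delta]$, and there are at least $\delta$ of them. By the pigeonhole principle, each term $s$ of $\beta$ satisfies $ps=\pi(y)$ for some $1\le p\le\lceil n/\delta\rceil$ and some $y$ with $|h(y)|\le\delta$. Adjoin an element $\tilde s$ with $p\tilde s=y$, and put $\pi(\tilde s)=s$. Doing this for every $s$ gives an extension of bounded index.

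All the intervals $h(\sigma(\varphi))+\mathcal I$ contain a common interval of length $k/4\ge q$. So $\Sigma_n(\alpha\cup\tilde\beta)$ is convex. For the same reason it stays convex after the torsion elements of $\ker\pi$ are factored out. This gives the required model. ∎

**Corollary 12.** *Let $\eta>0$ and let $n$ be sufficiently large. A sequence of length at least $(4/3+\eta)n$ in $\mathbb Z_n$ is $n$-zero-free if and only if it is $(2,0)$-separable.*

*Proof.* By Theorem 1 we may assume $k\le n/2$. Proposition 8, with $\varepsilon$ small, gives $q\le2$ and $\lambda>qn/3+2$.

If $q=2$, then $\pi$ is onto. Lift each term of $\beta$ with $|h|\le n/2$. Adding or removing one term is then an admissible step, and we are done. So let $q=1$ and $\Gamma=\mathbb Z$. The order of $\pi(\Gamma)$ is $n$ or $n/2$.

Suppose that it is $n$. Adjoin an element $u$ with $2u=n$ and $\pi(u)=0$. This gives a model in which $e$ has index $2$. Each term of $\beta$ has either a lift in $\Gamma$ with $|h|\le n/3$, or a lift outside $\Gamma$ with $|h|\le n/6$. As steps, we may add or remove one term of the first kind, add or remove two of the second kind, or exchange two of the second kind. All these steps are admissible, so the union of the $S_\varphi$ is convex.

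Suppose that the order is $n/2$. Let $s_1,\dots,s_l$ be the terms of $\beta$ outside $\pi(\Gamma)$. Consider a subsequence $\varphi$ of $\beta$ with $\sigma(\varphi)\in\pi(\Gamma)$. Any lift of $\sigma(\varphi)$ translates $\mathcal I$ to an interval free of multiples of $n/2$. Hence all such sums have lifts in one fixed interval that contains $0$ and has length less than $n/6$.

Use these lifts for the terms of $\beta$ in $\pi(\Gamma)$, and let $p_{ij}$ be this lift of $s_i+s_j$ for $i\ne j$. For distinct $1,i,j,j'$ we have
$$p_{1j}+p_{ij'}=p_{1j'}+p_{ij},$$
because the two sides differ by a multiple of $n/2$ of absolute value less than $n/3$. Thus $y=p_{1i}+p_{1j}-p_{ij}$ does not depend on the distinct indices $i,j>1$, and it is a lift of $2s_1$. If $l=1$ or $2$, let $y$ be any lift of $2s_1$; if $l=0$, nothing more is needed.

Adjoin $\tilde s_1$ with $2\tilde s_1=y$ and $\pi(\tilde s_1)=s_1$, and put $\tilde s_i=p_{1i}-\tilde s_1$ for $i>1$. This gives a model in which $e$ has index $2$ and $\tilde s_i+\tilde s_j=p_{ij}$ for all $i\ne j$. Removing two of the $\tilde s_i$, or one other term, is an admissible step. So the $n$-term sums in $\Gamma$ form a convex set. The other class does not meet $\ker\pi$, and (1) follows. ∎
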